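\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Eul}{\operatorname{Eul}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Closed orbits and Reidemeister torsion:\\
a short proof of the Hutchings--Lee formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
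Let $f$ be a circle-valued Morse function on a closed manifold $X$ of Euler
characteristic zero. Hutchings and Lee proved that the zeta function of its
gradient flow, multiplied by the torsion of its Novikov complex, is the Turaev
torsion of $X$. We give a short proof of their theorem, including the homology
classes of the orbits and the Euler structures.

We cut $X$ into small blocks along walls transverse to the flow. The cone of the
natural map from simplicial chains to the Novikov complex is then triangular, and
its diagonal blocks are acyclic over $\Z$. The logarithmic derivative of its
torsion is a trace supported near the closed orbits, where Hopf's trace formula
evaluates it. The flow is never perturbed.
\end{abstract}

\section{Introduction}

The closed orbits of a flow are constrained by the Reidemeister torsion of the
manifold that carries it. Milnor \cite{Mi2} saw this for mapping tori, and Fried
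\cite{Fr} for a larger class of flows without rest points. The gradient flow of a
circle-valued Morse function usually does have rest points, and the flow lines
between them must then be counted too. Hutchings and Lee found the resulting
formula in \cite{HL1}. In \cite{HL2} they proved a sharp version, which remembers
the homology class of each orbit and has no indeterminacy except a sign.

The purpose of this paper is to prove the sharp version more simply. Earlier
proofs build a cell complex out of the flow, or deform the flow until it is
tractable. We keep the flow as it is and use an ordinary triangulation. All we ask
is that enough of its subcomplexes be regions which the flow cannot leave.

We first state the theorem and discuss earlier proofs.
Section~\ref{sec:background} contains definitions and standard facts, and
section~\ref{sec:proof} contains the proof.

\subsection{Statement of results}

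Let $X$ be a closed connected Riemannian $n$--manifold with $\chi(X)=0$, and let
$f\colon X\to S^1=\R/\Z$ be smooth. Write $\varphi_s$ for the flow of $-\nabla f$.
Closed orbits are nonconstant, may be multiply covered, and are taken up to
reparametrization.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(a)] The critical points of $f$ are nondegenerate.
\item[(b)] Every descending manifold is transverse to every ascending manifold.
\item[(c)] The linearized return map $M_\gamma$ of each closed orbit $\gamma$
satisfies $\det(1-M_\gamma)\ne0$.
\end{itemize}
\end{assumption}

Let $\sgn(\gamma)$ be the sign of this determinant and $m(\gamma)$ the covering
multiplicity of $\gamma$.

\begin{notation}
Put $H=H_1(X;\Z)$, and let $\theta=f_*\colon H\to\Z$. The \emph{weight} of
$h\in H$ is $|h|=-\theta(h)$. The \emph{Novikov ring} $\Lambda$ consists of the
formal sums $\sum a_hh$, $a_h\in\Z$, with finitely many nonzero terms below any
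given weight. We write $Q(R)$ for the total quotient ring of $R$, and
$\iota\colon Q(\Z[H])\to Q(\Lambda)$ for the map induced by inclusion.
\end{notation}

\begin{definition}
The \emph{zeta function} of the flow is
\[
\zeta=\exp\sum_{\gamma}\frac{\sgn(\gamma)}{m(\gamma)}\,[\gamma],
\]
where $\gamma$ runs over the closed orbits and $[\gamma]\in H$ is its class.
\end{definition}

An Euler structure $\xi\in\Eul(X)$ determines a class of bases for the simplicial
complex of the universal abelian cover of $X$, and likewise for the Novikov complex
$CN_*$. The corresponding torsions are the \emph{Turaev torsion}
$\tau(X)(\xi)\in Q(\Z[H])/\pm1$ and the \emph{Morse-theoretic torsion}
$\tau(CN_*)(\xi)\in Q(\Lambda)/\pm1$. See section~\ref{sec:background}.

\begin{theorem}[Hutchings--Lee \cite{HL2}]\label{thm:main}
Under Assumption~\ref{ass},
\[
\zeta\cdot\tau(CN_*)=\iota(\tau(X))
\]
as maps $\Eul(X)\to Q(\Lambda)/\pm1$.
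\end{theorem}

\begin{remarks}
(1) It follows that the left side depends on $f$ and the metric only through
$\theta$.

(2) The case $\theta=0$ compares the Morse complex of a real-valued function with a
triangulation. We do not assume this case; the same argument proves it. We do not
assume Novikov's computation of $H_*(CN_*)$ either.

(3) No orientation of $X$ is needed, and no normal form for the metric at the
critical points.
\end{remarks}

\subsection{Relation to earlier proofs}

The proof in \cite{HL2} replaces $X$ by an auxiliary CW complex made from
compactified descending manifolds and flowed-out simplices. One must show that
these are cells, and that the new complex has the torsion of $X$; the second step
uses bifurcation analysis of real-valued Morse functions. One must then compare the
iterates of a discontinuous return map with those of a cellular approximation.

Hutchings \cite{Hu} instead checks invariance across the five kinds of bifurcation
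in a generic path of closed 1--forms and metrics. Pajitnov \cite{Pa1,Pa2} treats a
$C^0$--dense class of gradients that respect a handle decomposition, and reaches
other gradients by approximation. Sch\"utz \cite{Sc} combines that method with
one-parameter fixed point theory. These papers go beyond Theorem~\ref{thm:main} in
other directions, such as irrational forms and noncommutative coefficients.

Our proof needs no bifurcation analysis, no special class of gradients, and no cell
or manifold structure on a compactified space of flow lines. Its only input about
the breaking of flow lines is that a limit of broken flow lines is a broken flow
line.

Several ingredients are borrowed. The logarithmic derivative and the map $\pi$ of
section~\ref{sec:acyclic} appear in \cite{HL1}. The idea that $\zeta$ is the torsion
of a chain equivalence is Pajitnov's, and Sch\"utz formulates it for this same map
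$\pi$; his paper is the closest to ours in that respect. Lemma~\ref{lem:lyapunov}
is a variant of Conley's construction of Lyapunov functions \cite{Co}. Filtering by
attracting regions, and taking them to be polyhedra, is familiar in Conley theory
\cite{RS,BKM}. The algebra of section~\ref{sec:compute} resembles Forman's for
combinatorial vector fields \cite{Fo}. Lemma~\ref{lem:hopf} is classical
\cite{ON,SS}. What we add is the decomposition into small acyclic blocks, which
simultaneously determines the leading term of the torsion, matches the Euler
structures, and localizes the remaining terms at the closed orbits.

\section{Background}\label{sec:background}

Sections \ref{sec:novikov}--\ref{sec:torsion} define the objects in
Theorem~\ref{thm:main}, with the conventions of \cite{HL2}.
Section~\ref{sec:hopf} gives the form of the Lefschetz formula that we need.
Throughout, $\langle c,z\rangle$ is the integer coefficient of a generator $z$ in a
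chain $c$.

\subsection{The Novikov complex}\label{sec:novikov}

Let $\tilde X$ be the universal abelian cover of $X$, and lift $f$ to
$\tilde f\colon\tilde X\to\R$, so that $\tilde f(hz)=\tilde f(z)-|h|$. A critical
point $p\in\tilde X$ has a descending manifold $\D(p)$ of dimension $\ind p$ and an
ascending manifold $\A(p)$ of codimension $\ind p$. Both are embedded open balls.
Orient the descending manifolds equivariantly; this coorients the ascending
manifolds.

The group $CN_i$ consists of the integer combinations of index $i$ critical points
in $\tilde X$ with finitely many terms above any level of $\tilde f$. It is free
over $\Lambda$, with a basis given by one lift of each index $i$ critical point of
$f$. The coefficient $\langle\partial^fp,q\rangle$ of the differential counts the
flow lines from $p$ to $q$ with signs. Precisely, it is the intersection number of
$\A(q)$ with the boundary of a small disc about $p$ in $\D(p)$.

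For compactness arguments we use $\bar X=\tilde X/\ker\theta$, on which $\tilde f$
induces a proper function $\bar f$. The following normalizations only rescale
$\nabla f$, and do not affect the theorem.
\begin{itemize}
\item If $\theta\neq0$, lift $f$ to a finite cover of the circle and rotate, so that
$\theta$ is onto and $0$ is a regular value. Let $t$ be the deck transformation of
$\bar X$ that lowers $\bar f$ by $1$.
\item If $\theta=0$, then $\bar X=X$. Arrange that $-1<\bar f<0$, and put
$t=\mathrm{id}$.
\end{itemize}
In both cases $Y=\bar f^{-1}(-1,0]$ maps bijectively to $X$. We identify
$\Sigma=\bar f^{-1}(0)$ with its image in $X$.

For $x,y\in\bar X$, write $x\succeq y$ if $x=y$ or if a downward flow line, possibly
broken at critical points, runs from $x$ to $y$. This is a partial order. If
$x\succeq y$ and $x\neq y$, then $\bar f(x)>\bar f(y)$. If moreover both points are
critical, then $\ind x>\ind y$ by Assumption~\ref{ass}(b).

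\emph{The relation $\succeq$ is closed in $\bar X\times\bar X$.} This is the usual
compactness up to breaking. Indeed, a flow line parametrized by the value of
$\bar f$ has speed $1/|\nabla f|$, which near a critical point $p$ is
$O(|\bar f-\bar f(p)|^{-1/2})$. So broken flow lines are equicontinuous, and a
uniform limit of them follows the flow away from the critical points.

\subsection{Euler structures}\label{sec:euler}

If $v$ is a vector field on $X$ with nondegenerate zeros, let $[v]$ be the signed sum
of its zeros. The zero set of a generic homotopy from $v$ to $v'$ projects to a
1--chain $c$ in $X$ with $\partial c=[v']-[v]$. An \emph{Euler structure} is a class
of pairs $(v,a)$, where $a$ is a 1--chain with $\partial a=[v]$. Here $(v,a)$ and
$(v',a')$ are equivalent if $a'$ is homologous to $a+c$. The set $\Eul(X)$ of Euler
structures is an affine space over $H$.

A choice of lifts to $\tilde X$ of the zeros of $v$ defines an Euler structure: take
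a chain in $\tilde X$ bounded by the signed sum of the lifts, and let $a$ be its
projection. This is well defined because $H_1(\tilde X)\to H$ is zero. Taking
$v=\nabla f$, we attach an Euler structure to each basis of $CN_*$ consisting of
lifted critical points.

A smooth triangulation $T$ also has a vector field \cite{HT,Tu1}. Let
$b_0,\dots,b_n$ be the barycenters of a flag $\sigma_0\subset\dots\subset\sigma_n$
of simplices. At the point $z=\sum\lambda_jb_j$, put
\begin{equation}\label{eq:vT}
v_T(z)=\sum_{i<j}\lambda_i\lambda_j\,(b_j-z).
\end{equation}
This field is continuous and tangent to each simplex. Its zeros are the barycenters,
and that of $\sigma$ has index $(-1)^{\dim\sigma}$. A $C^0$--small smoothing makes
these zeros nondegenerate. Thus a choice of lifts of the simplices defines an Euler
structure too.

\subsection{Reidemeister torsion}\label{sec:torsion}

Let $(C_*,d)$ be a finite based complex over a field. If it is not acyclic, its
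torsion is $0$. If it is acyclic, the basis can be partitioned to give splittings
$C_i=A_i\oplus B_i$ in which the components $\delta_i\colon A_i\to B_{i-1}$ of $d$
are invertible. For any such partition,
\begin{equation}\label{eq:torsion}
\tau(C_*)=\pm\prod_i\det(\delta_i)^{(-1)^i}.
\end{equation}
Up to sign, torsion is unchanged by integral unimodular changes of basis, and is
multiplicative in based short exact sequences of acyclic complexes \cite{Mi1,Tu3}.
These signs depend only on the ranks and bases, and not on the field.

The rings $Q(\Z[H])$ and $Q(\Lambda)$ are finite products of fields
\cite{Tu2,HL2}, and torsion over $\Z[H]$ or $\Lambda$ is defined one field at a time.
It commutes with $\iota$.

We define $\tau(X)(\xi)$ to be the torsion of $C_*(\tilde X,T)$ in a basis of lifts
with Euler structure $\xi$. By Turaev \cite{Tu1}, it does not depend on the smooth
triangulation $T$. We define $\tau(CN_*)(\xi)$ in the same way. Both are
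$H$--equivariant in $\xi$. If $f$ has no critical points, the empty basis has torsion
$1$ and Euler structure $(\nabla f,0)$, and equivariance defines the other values.

\subsection{The local Hopf formula}\label{sec:hopf}

Let $V$ be a closed ball about a point $x$ of the closed manifold $\Sigma$, and let
$\psi\colon V\to\Sigma$ be continuous. Take a triangulation of $\Sigma$ of mesh at
most $\varepsilon$, and let $K$ be the complex of simplices contained in $V$. An
\emph{$\varepsilon$--model} of $\psi$ is an augmentation-preserving chain map
$\phi\colon C_*(K)\to C_*(\Sigma)$ such that each $\phi\sigma$ is supported within
$\varepsilon$ of $\psi(\sigma)$. Simplicial approximation provides one. Put
\[
\ell(\phi)=\sum_{\sigma\in K}(-1)^{\dim\sigma}\langle\phi\sigma,\sigma\rangle .
\]

\begin{lemma}\label{lem:hopf}
Suppose that $\psi$ is smooth, that $x$ is its only fixed point, and that
$\det(1-d\psi_x)\ne0$. For small $\varepsilon$, every $\varepsilon$--model of $\psi$,
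on any triangulation, has $\ell(\phi)=\sgn\det(1-d\psi_x)$.
\end{lemma}

\begin{proof}
Here ``near'' means within a distance that tends to $0$ with $\varepsilon$. Only
simplices near $x$ contribute to $\ell$, so we are free to shrink $V$.

A simplicial cycle of augmentation zero in a small ball bounds in the union of the
simplices meeting the ball. By induction on skeleta, two models on the same
triangulation therefore differ by $\partial D+D\partial$, with $D\sigma$ near
$\psi(\sigma)$. Then $\ell(\partial D+D\partial)$ is a sum of terms
$\pm\langle D\sigma,\rho\rangle\langle\partial\rho,\sigma\rangle$. In a nonzero
term, $\sigma$ and $\rho$ are near $x$, so both lie in $K$ and the term occurs twice
with opposite signs. Thus $\ell$ does not depend on the model. For small
$\varepsilon$ it is then constant along a given homotopy of maps fixing only $x$,
because an $\varepsilon$--model of one map is a $2\varepsilon$--model of all nearby
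maps.

The general linear group has two components. So we may assume that, in a chart
centered at $x$, either $\psi(y)=0$ or $\psi(y)=(2y_1,0,\dots,0)$. In the first case,
collapsing $K$ to a vertex gives $\ell=1$. In the second, cut off $2y_1$ at $\pm r$
and extend to a map of $\Sigma$ into the segment $[-r,r]$ of the first axis. This map
has Lefschetz number $1$. It has two further fixed points, near which it is constant.
The Hopf trace formula gives $\ell+1+1=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In section~\ref{sec:blocks} we cut $X$ into blocks. In section~\ref{sec:acyclic} we
form a complex $G_*$ which compares simplices with critical points, and show that it
is acyclic on each block. Section~\ref{sec:bases} matches the Euler structures. In
section~\ref{sec:compute} we express the torsion of $G_*$ by a trace, and in
section~\ref{sec:interpret} we recognize this trace as a count of closed orbits.

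\subsection{The blocks}\label{sec:blocks}

A \emph{trap} is a closed set $L\subset\bar X$ such that $\varphi_s(L)$ lies in the
interior of $L$ for all $s>0$. Finite unions and intersections of traps are traps. A
critical point in a trap lies in its interior, so even a broken flow line cannot
leave a trap. We first show that $\succeq$ is the only obstruction to separating
points by traps.

\begin{lemma}\label{lem:lyapunov}
If $x\not\succeq y$, there is a smooth function $F$ on $\bar X$ such that
$F-\bar f$ is bounded, $F(x)<0<F(y)$, and $dF(\nabla f)>0$ at each zero of $F$.
\end{lemma}

\begin{proof}
Choose $b>|\bar f(x)|,|\bar f(y)|$. Let
$K_+=\{\bar f\ge b\}\cup\{z\mid z\succeq y\}$. Let $K_-$ be the union of
$\{\bar f\le-b\}$ and the sets $\{z\mid p\succeq z\}$, where $p$ is either $x$ or a
critical point outside $K_+$. The sets $K_\pm$ are closed and disjoint, and together
they contain all critical points. Choose a smooth $\beta\colon\bar X\to[0,1]$ equal
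to $0$ near $K_-$ and to $1$ near $K_+$.

For large $R$, no $z$ has both $\beta(z)<1$ and $\beta(\varphi_Rz)>0$. Otherwise
there would be such flow segments of arbitrarily long duration, all in the compact
set $\{|\bar f|\le b\}$. They would accumulate at a critical point $p$, and in the
limit we would get $z\succeq p\succeq w$ with $z\notin K_+$ and $w\notin K_-$. Then
$p$ could lie in neither $K_+$ nor $K_-$.

Hence $\beta\circ\varphi_R\le\beta$, which says that
$g=\int_0^R\beta\circ\varphi_s\,ds$ does not increase along the flow. Also
$g(x)=0<g(y)$. Take $F=\bar f+cg-c'$, with $c$ large and $c'$ chosen so that
$F(x)<0<F(y)$ and $F$ vanishes at no critical point of $\bar f$.
\end{proof}

We use two standard facts about smooth triangulations \cite[\S\S9--10]{Mu}. First,
$X$ has one in which $\Sigma$ is a subcomplex. Second, it has a sequence of
subdivisions, with mesh tending to $0$, such that the piecewise affine interpolants of
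any smooth function on one of its simplices converge to that function uniformly,
together with their first derivatives. We lift triangulations to $\bar X$ and
$\tilde X$ without comment.

\begin{lemma}\label{lem:traps}
Let $Z\subset\bar X\times\bar X$ be a compact set of pairs $(x,y)$ with
$x\not\succeq y$. There are a smooth triangulation $T$ of $X$, of arbitrarily small
mesh, and finitely many functions $F_0,F_1,\dots$ on $\bar X$, with $F_j-\bar f$
bounded, such that:
\begin{itemize}
\item[\rm(a)] On each closed $n$--simplex, $F_j$ is affine, does not change sign, and
satisfies $dF_j(\nabla f)>0$ at its zeros.
\item[\rm(b)] The subcomplex $L_j=\{F_j\le0\}$ is a trap, and $L_0=\{\bar f\le0\}$.
\item[\rm(c)] For each $(x,y)\in Z$, some $L_j$ contains $x$ but not $y$.
\item[\rm(d)] The open simplices are transverse to all ascending manifolds.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $F_0=\bar f$. By compactness, finitely many functions $F_j$ from
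Lemma~\ref{lem:lyapunov} suffice to give $F_j(x)<0<F_j(y)$, for some $j$, at every
$(x,y)\in Z$. Replace all these functions by their interpolants on a fine subdivision
as above. Their zeros stay in a fixed compact set, so the strict inequalities
survive. Subdivide further, along the images in $X$ of the zero sets, to get (a).
Finally, move $T$ and the $F_j$ by a generic $C^1$--small isotopy of $X$ preserving
$\Sigma$. This keeps (a) and (c). It achieves (d), since the ascending manifolds are
transverse to $\Sigma$.

By (a), at any zero of $F_j$ the flow passes strictly from $F_j>0$ to $F_j<0$. So
$L_j$ is a trap. Also $F_0$ is nonnegative above $\Sigma$, nonpositive below, and
changes sign at each zero. So it vanishes exactly on $\Sigma$, which completes (b).
\end{proof}

Fix $r>0$ less than the injectivity radius of $X$. We always include in $Z$ the pairs
of points of the closure of $Y$ such that
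\begin{equation}\label{eq:small}
\bar f(x)\le\bar f(y)\quad\text{and}\quad\operatorname{dist}(x,y)\ge r.
\end{equation}
The rest of $Z$ will be chosen in section~\ref{sec:interpret}.

\begin{definition}
The \emph{chosen traps} are the sets $t^kL_j$, $k\in\Z$. A path in $\bar X$ is
\emph{admissible} if, once in a chosen trap, it stays there. A path in $\tilde X$ is
admissible if its projection is. In either space, write $x\to y$ if there is an
admissible path from $x$ to $y$. A \emph{block} is an equivalence class of the
relation ``$x\to y$ and $y\to x$''.
\end{definition}

Broken flow lines are admissible, and so are straight segments from the interior of a
simplex to its faces. No pair in $Z$ satisfies $x\to y$.

Consider the set of points lying in exactly the same chosen traps as a given
$x\in Y$. It is contained in $Y$, and all but finitely many chosen traps either
contain $Y$ or miss it. So this set has the form $L\setminus L'$, where
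$L'\subset L$ are traps and subcomplexes. The block of $x$ is a path component of
$L\setminus L'$. It is a union of open simplices, and is open in $L\setminus L'$.

By \eqref{eq:small}, this block lies in an embedded ball. Hence the blocks of
$\tilde X$ are homeomorphic lifts of the blocks of $\bar X$. Choose one lift of each
of the finitely many blocks in $Y$. This selects a lift of every simplex and every
critical point of $X$, and so gives bases for
\[
C_*=C_*(\tilde X,T)\otimes_{\Z[H]}\Lambda\qquad\text{and}\qquad CN_* .
\]
We call them the \emph{block bases}.

\subsection{Each block is acyclic}\label{sec:acyclic}

For an $i$--simplex $\sigma$ of $\tilde X$, set
\[
\pi\sigma=\sum_{\ind q=i}\bigl(\sigma\cdot\A(q)\bigr)\,q\in CN_i ,
\]
where the dot denotes intersection number. This makes sense by
Lemma~\ref{lem:traps}(d): in $\bar X$, an $i$--simplex meets the closed set
$\{z\mid z\succeq q\}$ only in $\A(q)$, transversely, and hence in finitely many
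points.

\begin{lemma}\label{lem:morse}
Let $L'\subset L$ be traps which are subcomplexes, with $\bar f$ bounded on
$L\setminus L'$. Let $\tilde L'\subset\tilde L$ be their preimages in $\tilde X$, and
let $M_*$ be the subquotient of $CN_*$ spanned by the critical points in
$\tilde L\setminus\tilde L'$. Then $\pi$ induces a chain map
$C_*(\tilde L,\tilde L')\to M_*$ which is an isomorphism on homology.
\end{lemma}

\begin{proof}
We work with subsets of $\bar X$, but take the homology of their preimages in
$\tilde X$. Let $U$ and $U'$ be the open sets of points that eventually flow into $L$
and $L'$. The flow carries any compact subset of $U$ into $L$, and likewise for $U'$,
so $H_*(L,L')=H_*(U,U')$.

The set $U\setminus U'$ is the union of the $\A(q)$, where $q$ runs over the finitely
many critical points in $L\setminus L'$. With $q$ in this range, put
\[
U_i=U'\cup\bigcup_{\ind q\le i}\A(q)
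=U\setminus\bigcup_{\ind q>i}\{z\mid z\succeq q\}.
\]
The second expression shows that $U_i$ is open. So the $\A(q)$ with $\ind q=i$ are
closed, contractible submanifolds of $U_i$ of codimension $i$, with complement
$U_{i-1}$. By the Thom isomorphism, $H_*(U_i,U_{i-1})$ is concentrated in degree $i$,
where intersection numbers identify it with $M_i$. The generator $q$ is represented
by a small disc in $\D(q)$. Therefore the boundary map of the triple
$(U_i,U_{i-1},U_{i-2})$ is $\partial^f$.

For any finite filtration whose $i$th relative homology is concentrated in degree
$i$, the complex of these relative groups computes the total relative homology,
naturally in the filtration \cite[V.1]{Do}. By Lemma~\ref{lem:traps}(d), the union of
$L'$ and the $i$--skeleton of $L$ lies in $U_i$. This inclusion of filtrations induces
$\pi$, which proves the lemma.
\end{proof}

Applying the lemma to the traps $\{\bar f\le k\}$, $k\in\Z$, shows that
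$\pi\colon C_*\to CN_*$ is a chain map. Let $G_*$ be its cone, graded as follows:
\[
G_i=C_i\oplus CN_{i+1},\qquad d(c,a)=(\partial c,\ \pi c-\partial^fa).
\]
Its \emph{generators} are the open simplices and the critical points of $\tilde X$.
Call an operator on $G_*$ \emph{admissible} if a generator $w$ can occur in the image
of a generator $z$ only when $z\to w$. Sums and compositions of admissible operators
are admissible. The differential $d$ is admissible, since it counts faces and flow
lines.

Let $d_0$ be the part of $d$ which preserves each block of $\tilde X$. For the pairs
$(L,L')$ of section~\ref{sec:blocks}, the cone of the map in Lemma~\ref{lem:morse} is
a direct sum over the blocks in $\tilde L\setminus\tilde L'$. We conclude:
\begin{equation}\label{eq:acyclic}
\text{The generators in a block span a finite acyclic complex over $\Z$ under $d_0$.}
\end{equation}

\subsection{The block bases have the same Euler structure}\label{sec:bases}

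\begin{lemma}\label{lem:bases}
The block bases of $C_*$ and $CN_*$ define the same Euler structure.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\bar X\times[0,1]$ be the zero set of the homotopy
$v_s=(1-s)v_T+s\nabla f$. Let $F$ be the function defining a chosen trap. We claim
that the condition $F\le0$ is open on $\Gamma$.

Suppose that $v_s(z)=0$ and $F(z)=0$. Then $F$ vanishes on the open simplex through
$z$, to which $v_T$ is tangent. On any $n$--simplex containing $z$ we thus have
$dF(v_T)=0$ and $dF(\nabla f)>0$ at $z$. So $s=0$, and $z$ is a barycenter.

Now let $z'=\sum\lambda_jb_j$ be close to $z$, with $F(z')>0$. In the notation of
\eqref{eq:vT}, we have $z=b_m$ for some $m$, and $\lambda_m>1/2$. Moreover
$F(b_j)\ge0$ for all $j$, with equality for $j\le m$. Therefore
\[
dF(v_T(z'))=\sum_{i<j}\lambda_i\lambda_j\bigl(F(b_j)-F(z')\bigr)
\ge\bigl(\lambda_m-\tfrac12\bigr)F(z')>0 .
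\]
Since also $dF(\nabla f)>0$ at $z'$, no $v_s$ vanishes there. This proves the claim.

It follows that the blocks cut $\Gamma$ into relatively open pieces. So the zero set
in $X\times[0,1]$ is a disjoint union of compact pieces, one for each block in $Y$.
Each block lies in a ball, so the chosen lifts of the blocks extend to a continuous
lift to $\tilde X$ of a neighborhood of this zero set.

After a small smoothing and perturbation of the homotopy, its zeros remain in this
neighborhood. The chain $c$ of section~\ref{sec:euler} therefore lifts to a chain
$\tilde c$ with
\[
\partial\tilde c=\sum_q(-1)^{\ind q}q-\sum_\sigma(-1)^{\dim\sigma}b_\sigma .
\]
Here $q$ and $\sigma$ run over the block bases, and $b_\sigma$ is the barycenter of
$\sigma$. If $\partial\tilde a$ is the second sum, then
$\partial(\tilde a+\tilde c)$ is the first. So the two Euler structures are
$(v_T,a)$ and $(\nabla f,a+c)$, which are equivalent.
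\end{proof}

\subsection{Computing the torsion}\label{sec:compute}

Let a dot denote the derivation of $\Lambda$ given by $\dot h=|h|\,h$. Let $\dot d$ be
the $\Lambda$--linear operator obtained by differentiating the matrix of $d$ in the
block bases. It is admissible.

\begin{lemma}\label{lem:compute}
There are an element $u\in\Lambda$, equal to $1$ plus terms of positive weight, and an
admissible $\Lambda$--linear operator $\eta\colon G_*\to G_{*+1}$ with
$d\eta+\eta d=1$, such that
\begin{align}
\iota(\tau(X))&=u\cdot\tau(CN_*),\label{eq:ratio}\\
\dot u/u&=-\sum_i(-1)^i\tr\bigl(\dot d\,\eta\,|\,G_i\bigr).\label{eq:trace}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:acyclic}, an integral change of basis within each block gives
splittings $G_i=A_i\oplus B_i$ in which $d_0\colon A_i\to B_{i-1}$ is the identity
matrix. The component of $d$ from $A_i$ to $B_{i-1}$ is then $\delta_i=1+\nu_i$, where
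$\nu_i$ is admissible and moves each block to other blocks.

The entries of $\nu_i$ have nonnegative weight, because $L_0$ is a chosen trap. Their
weight zero parts form a strictly triangular matrix if we order the blocks in $Y$
compatibly with $\to$. So $\det\delta_i$ is $1$ plus terms of positive weight, and the
series $\delta_i^{-1}=\sum_{j\ge0}(-\nu_i)^j$ converges and is admissible. Put
\[
u=\prod_i\det(\delta_i)^{(-1)^i},\qquad
\eta|_{A_{i-1}}=0,\qquad\eta|_{B_{i-1}}=\delta_i^{-1}.
\]
We have $\eta d=1$ on $A_*$. Hence $d\eta+\eta d=1$ on $A_*$ and on $dA_*$, and these
span $G_*$. Jacobi's formula gives
$\dot u/u=\sum_i(-1)^i\tr(\dot\delta_i\delta_i^{-1})$, which is \eqref{eq:trace}.

By \eqref{eq:torsion}, the torsion of $G_*$ is $\pm u$. Consider the exact sequence
\[
0\to CN_{*+1}\to G_*\to C_*\to0
\]
over a field factor of $Q(\Lambda)$. Since $G_*$ is contractible, either both outer
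complexes are acyclic or neither is. In both cases
$\tau(C_*)=\pm u\,\tau(CN_*)$ in the block bases, with a sign independent of the
field. Lemma~\ref{lem:bases} and equivariance now give \eqref{eq:ratio}.
\end{proof}

\begin{example}
The signs can be checked on $X=S^1$ with $f=\mathrm{id}$, using one vertex $v$ and one
edge $e$. Here $de=(1-t)v$, so $\dot de=-tv$ and $\eta v=(1-t)^{-1}e$. Thus
$u=(1-t)^{-1}=\zeta$, and both sides of \eqref{eq:trace} equal $t/(1-t)$.
\end{example}

\subsection{Geometric interpretation}\label{sec:interpret}

It remains to compare $u$ with $\zeta$.

\begin{lemma}\label{lem:interpret}
For each $N$, the set $Z$ and the mesh of $T$ can be chosen so that $u$ and $\zeta$
agree in weights at most $N$.
\end{lemma}

\begin{proof}
If $\theta=0$, then $u=1=\zeta$, so assume $\theta\ne0$. Both series are $1$ plus
terms of positive weight. It is therefore enough to compare $\dot u/u$ with
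$\dot\zeta/\zeta$ in each weight $k=1,\dots,N$.

Let $\psi_k$ be the partially defined $k$th return map of $\Sigma$, so that $z$ flows
to $t^k\psi_k(z)$. No critical point satisfies $q\succeq t^kq$, since the index would
have to drop. Consequently a flow line from $z\in\Sigma$ to $t^kz$ cannot be broken:
a break at $q$ would give $q\succeq t^kz\succeq t^kq$. Thus
\[
\Fix\psi_k=\{z\in\Sigma\mid z\succeq t^kz\}.
\]
This set is compact, and so it is finite by Assumption~\ref{ass}(c). Each fixed point
$x$ determines a closed orbit $\gamma_x$ of weight $k$, and each such orbit $\gamma$
arises from $k/m(\gamma)$ fixed points. Hence the weight $k$ part of
$\dot\zeta/\zeta$ is
\begin{equation}\label{eq:goal}
\sum_{x\in\Fix\psi_k}\sgn(\gamma_x)\,[\gamma_x].
\end{equation}

\medskip\noindent\textbf{Step 1: the choice of $Z$.}
About the points $x\in\Fix\psi_k$ choose disjoint closed balls $V_x\subset\Sigma$.
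Make them so small that $\psi_k$ is defined on a larger open ball $V_x'$, and
$V_x'\cup\psi_k(V_x')$ lies in an embedded ball of $\Sigma$. The flow segments from
$V'_x$ down to level $-k$ form a tube $W_x\cong V_x'\times[0,1]$, which is open in the
slab $S=\bar f^{-1}[-k,0]$. Take $\varepsilon$ small enough for Lemma~\ref{lem:hopf}
to apply to each $\psi_k|_{V_x}$. Include in $Z$ the pairs
\begin{itemize}
\item[(i)] $(q,t^kq)$, for critical points $q\in Y$;
\item[(ii)] $(z,t^kz)$, for $z\in\Sigma$ not interior to any $V_x$;
\item[(iii)] $(z,y)$, for $z\in V_x$ and $y\in S\setminus W_x$;
\item[(iv)] $(z,t^ky)$, for $z\in V_x$ and $y\in\Sigma$ with
$\operatorname{dist}(y,\psi_k(z))\ge\varepsilon$.
\end{itemize}
These sets are compact and disjoint from the relation $\succeq$. We do this for every
$k\le N$, and apply Lemma~\ref{lem:traps} with mesh on $\Sigma$ smaller than all the
numbers $\varepsilon$.

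\medskip\noindent\textbf{Step 2: the trace is supported in the balls $V_x$.}
By \eqref{eq:trace}, the weight $k$ part of $\dot u/u$ is
\begin{equation}\label{eq:diagonal}
\sum_z\sum_{|h|=k}(-1)^{\deg z}\,\langle-\dot d\eta z,\,hz\rangle\,h,
\end{equation}
where $z$ runs over the block bases. Since $\dot d\eta$ is admissible, a nonzero term
requires $z\to hz$. By (i), $z$ is then a simplex $\sigma$.

Simplices occur only in the $\partial$ component of $\dot d$. If an open simplex
$\rho$ lies in $\tilde f^{-1}(j,j+1]$, with $j\in\Z$, then $\dot\partial\rho$ is
exactly the part of $\partial\rho$ in level $j$. This is because the basis simplices
lie over $Y$. So $h\sigma$ lies in an integer level, which means that $\sigma$ lies
over $\Sigma$. By (ii), it lies over one of the $V_x$.

Let $\eta'\sigma$ be the finite chain formed by the simplices of $\eta\sigma$ whose
interiors lie in $\{\tilde f>-k\}$. The description of $\dot\partial$ shows that, for
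$|h|=k$,
\begin{equation}\label{eq:phi}
\langle-\dot d\eta\sigma,h\sigma\rangle=\langle\phi\sigma,h\sigma\rangle,
\qquad\text{where }
\phi\sigma=-(\text{the part of $\partial\eta'\sigma$ in level $-k$}).
\end{equation}

\medskip\noindent\textbf{Step 3: over $V_x$, the map $\phi$ models the return map.}
Let $\sigma$ be any simplex of $\tilde X$ over $V_x$. All its points flow past level
$-k$, so $\pi\sigma$ lies in $\{\tilde f\le-k\}$. By admissibility, so does
$\eta\pi\sigma$. Now take the simplicial part of $\sigma=d\eta\sigma+\eta d\sigma$. It
says that $\sigma-\partial\eta'\sigma-\eta'\partial\sigma$ has no terms above level
$-k$. Therefore
\[
\phi\sigma=\sigma-\partial\eta'\sigma-\eta'\partial\sigma .
\]
This formula shows that $\phi$ is an augmentation-preserving chain map.

Each simplex of $\phi\sigma$ is a face of a simplex of $\eta'\sigma$. So it is reached
from $\sigma$ by an admissible path which stays over $S$. By (iv), the projection of
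$\phi$ to $\Sigma$ is an $\varepsilon$--model of $\psi_k|_{V_x}$. By (iii), the path
stays over $W_x$, and hence in the lift of $W_x$ containing $\sigma$. This lifted tube
follows a lift of $\gamma_x$. So the only translate $h\sigma$ that can lie in its
bottom is $[\gamma_x]\sigma$.

By \eqref{eq:phi} and Lemma~\ref{lem:hopf}, the simplices over $V_x$ contribute
$\sgn(\gamma_x)[\gamma_x]$ to \eqref{eq:diagonal}. Summing over $x$ gives
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\xi\in\Eul(X)$. Write representatives of $\iota(\tau(X)(\xi))$ and
$\tau(CN_*)(\xi)$ over a common denominator, with numerators $a,b\in\Lambda$. These do
not depend on $T$ or $Z$. By Lemmas~\ref{lem:compute} and~\ref{lem:interpret}, for
each $N$ we have $a=\pm u_Nb$, where $u_N\in\Lambda$ agrees with $\zeta$ in weights at
most $N$. In particular $\zeta\in\Lambda$. One of the two signs occurs for infinitely
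many $N$, and with that sign $a=\pm\zeta b$.
\end{proof}

\end{document}
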